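\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=purple,linkcolor=purple]{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bad}{\operatorname{bad}}

\title{Inclusion--exclusion for $\psi$ classes on multicolored moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blankers, Gillespie and Levinson proved that every top-degree product of $\psi$ classes on a genus zero multicolored space $\Mbar_{0,[r_1,\ldots,r_m]}$ counts certain diagrams, called fixed point decorations. We give a short proof of this theorem, in which one application of inclusion--exclusion replaces their two sign-reversing involutions. The proof gives a meaning to each term of the wall-crossing formula for these products, and shows that the truncations of that formula are alternately upper and lower bounds.
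\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study intersection products of $\psi$ classes on the \emph{multicolored spaces} $\Mbar_{0,[r_1,\ldots,r_m]}$. These are the compactifications of $M_{0,n}$ in which the marked points are divided into $m\ge3$ colors, of sizes $r_1,\ldots,r_m$, and only points of one color may collide. They belong to Fry's family of graphically stable spaces \cite{Fry}, and they include $\Mbar_{0,n}$, the Losev--Manin spaces and the heavy-light spaces.

Wall-crossing expresses such a product as an alternating sum. For exponents $k_i\geq 0$ with $k_1+\cdots+k_n=n-3$, we have
\begin{equation}\label{eq:reduction}
\int_{\Mbar_{0,[r_1,\ldots,r_m]}}\psi_1^{k_1}\cdots\psi_n^{k_n}
=\sum_{\cP}(-1)^{n-|\cP|}\mu(\cP),
\qquad
\mu(\cP):=\frac{(|\cP|-3)!}{\prod_{B\in\cP}(k_B-|B|+1)!}.
\end{equation}
Here $\cP$ runs over the set partitions of $[n]=\{1,\ldots,n\}$ into monochromatic blocks, $|\cP|$ is the number of blocks, $k_B=\sum_{i\in B}k_i$, and $\mu(\cP)=0$ if some $k_B-|B|+1$ is negative. Formulas of this type are due to Alexeev and Guy for Hassett spaces \cite[Theorem 7.9]{AG}; see also \cite[Corollary 3.8]{BC}, and \cite{BGL,Yang} for graphically stable spaces.

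Blankers, Gillespie and Levinson turned \eqref{eq:reduction} into a positive rule \cite[Theorem 4.43]{BGL}. Our purpose is to give a simpler proof of their theorem.

\begin{thmmain}
Label the marked points so that, within each color, the positive exponents come first and weakly increase. Then
\[
\int_{\Mbar_{0,[r_1,\ldots,r_m]}}\psi_1^{k_1}\cdots\psi_n^{k_n}
\]
is the number of \textbf{fixed point decorations} for $\mathbf{k}=(k_1,\ldots,k_n)$.
\end{thmmain}

The labeling is the standing convention of \cite[Section 4]{BGL}. It loses no generality, since the points of a color can be permuted. A fixed point decoration is a function $f$, defined on all but three elements of $[n]$, that takes each value $i$ exactly $k_i$ times and has no \emph{bad} argument. We give the full definition in Section \ref{sec:decorations}.

The proof in \cite{BGL} uses two involutions. The second one merges or splits a block, and most of the work lies in showing that it is an involution. This requires tracking how an auxiliary ordering changes under each move, in two different situations, and showing that neither move creates an earlier opportunity to merge. We never modify $f$, so these questions do not arise. Instead we mark a set of bad numbers $r$ and join each of them to $f(r)$, which produces a set partition $\cP$. Within a block, the badness of the marked numbers says only that a certain word is sorted (Lemma \ref{lem:sorted}). A word can be sorted in just one way, and it follows that $\cP$ arises exactly $\mu(\cP)$ times. Thus \eqref{eq:reduction} is, term by term, the inclusion--exclusion formula for the functions with no bad number.

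The decorations, and the ordering used to define them, are due to \cite{BGL}, where the ordering is modeled on Joyal's proof of Cayley's formula \cite{Joyal}. Marking forbidden patterns and grouping them into clusters is a standard method \cite{GJ}. The closest use of it that we know is by Alexandersson and Jordan \cite{AJ}. Adapting an argument of Z.~Xiang, they show by inclusion--exclusion that Weil--Petersson volumes count border strip tilings; this concerns one family of the integrals above, and different objects. Yang \cite{Yang} has recently studied $\psi$ classes on all graphically stable spaces by deletion--contraction. Our contribution is Lemma \ref{lem:sorted} and the bijection of Proposition \ref{prop:bijection}. We assume no result of \cite{BGL}. In particular, since a multicolored space need not be a Hassett space, we include a proof of \eqref{eq:reduction}.

\subsection{Outline}
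Section \ref{sec:background} recalls the spaces, derives \eqref{eq:reduction}, and defines the decorations. We prove Theorem \ref{thm:main} in Section \ref{sec:proof} and draw some consequences in Section \ref{sec:applications}. Section \ref{sec:strata}, which is independent of the rest, records a brief proof of the signed count of boundary strata that is the other subject of \cite{BGL}.

\section{Geometric and combinatorial background}\label{sec:background}

\subsection{Background on multicolored spaces and \texorpdfstring{$\psi$}{psi} classes}\label{sec:spaces}

Divide $[n]$ into consecutive nonempty intervals of sizes $r_1,\ldots,r_m$, with $m\ge3$, and call them \textbf{colors}.

\begin{defn}
The \textbf{multicolored space} $\Mbar_{0,[r_1,\ldots,r_m]}$ parametrizes nodal genus zero curves with $n$ smooth marked points such that coinciding points share a color, each component with exactly two nodes carries a marked point, and each component with exactly one node carries points of two different colors. The class $\psi_i$ is the first Chern class of the cotangent line bundle $\mathbb{L}_i$ at the $i$th point.
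\end{defn}

This space is smooth and proper. Contracting the maximal tails of the universal curve whose marked points all have one color defines a birational morphism $\rho:\Mbar_{0,n}\to\Mbar_{0,[r_1,\ldots,r_m]}$ \cite[Theorems 4.18 and 6.3]{BB}; see also \cite[Section 2.1]{Newman}.

For a finite set $N$ and $S\subset N$ with $2\le|S|\le|N|-2$, let
\[
D_S\cong\Mbar_{0,S\cup\{\bullet\}}\times\Mbar_{0,(N\smallsetminus S)\cup\{*\}}
\]
be the corresponding boundary divisor of $\Mbar_{0,N}$. We use the following standard facts \cite{Keel,Kock}; for (c), see also \cite[Section 1]{BC}.
\begin{enumerate}
\item[(a)] If $\sum k_i=|N|-3$, then $\int_{\Mbar_{0,N}}\prod\psi_i^{k_i}=(|N|-3)!/\prod k_i!$.
\item[(b)] On $D_S$, the class $\psi_i$ restricts to $\psi_i$ on the factor carrying $i$, and $D_S$ restricts to $-\psi_\bullet-\psi_*$. If $T\not\supseteq S$ and $S\cup T\ne N$, then $D_T$ restricts to $D_T$ on the first factor when $T\subset S$, to $D_T$ on the second factor when $T\cap S=\emptyset$, and to $0$ otherwise.
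\item[(c)] For $i\ne j$, we have $\psi_i+\psi_j=\sum_{i\in T,\ j\notin T}D_T$.
\end{enumerate}

\subsection{The wall-crossing formula}\label{sec:wallcrossing}

We follow the method of Alexeev and Guy \cite{AG}, who add one face at a time to a simplicial complex, but we carry out the computation on $\Mbar_{0,N}$. Let $\cK$ be a simplicial complex with vertex set $N$, such that $N$ is not a union of two faces. Put
\[
\psi_i^{\cK}:=\psi_i-\sum_{i\in T\in\cK,\ |T|\ge2}D_T\ \in A^1(\Mbar_{0,N}).
\]

\begin{lemma}\label{lem:wallcrossing}
If $k_i\geq 0$ and $\sum k_i=|N|-3$, then
\[
\int_{\Mbar_{0,N}}\prod_{i\in N}(\psi_i^{\cK})^{k_i}=\sum_{\cP}(-1)^{|N|-|\cP|}\mu(\cP),
\]
where $\cP$ runs over the partitions of $N$ into faces of $\cK$.
\end{lemma}

\begin{proof}
We induct on the number of faces. If $\cK$ has no edges, this is (a). Otherwise, choose a maximal face $S$ with $|S|\ge2$. Let $\cK^\circ=\cK\smallsetminus\{S\}$, and let $\cK'$ be the complex on $N'=(N\smallsetminus S)\cup\{*\}$ consisting of the vertex $*$ and the faces of $\cK$ disjoint from $S$. Both complexes satisfy the hypothesis and have fewer faces than $\cK$.

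For $j\notin S$ we have $\psi_j^{\cK}=\psi_j^{\cK^\circ}$, and by (b) this class restricts to $\psi_j^{\cK'}$ on $D_S$. For $i\in S$ we have $\psi_i^{\cK}=\psi_i^{\cK^\circ}-D_S$, and (b) and (c) give
\[
\psi_i^{\cK^\circ}|_{D_S}=\psi_i-\sum_{i\in T\subsetneq S,\ |T|\geq 2}D_T=-\psi_\bullet,
\qquad
\psi_i^{\cK}|_{D_S}=\psi_*=\psi_*^{\cK'}.
\]
Replacing the $k_S$ factors indexed by $S$ one at a time, we see that the integral for $\cK$ minus the integral for $\cK^\circ$ is
\[
-\sum_{a+b=k_S-1}\int_{D_S}(-\psi_\bullet)^b\,\psi_*^a\prod_{j\notin S}(\psi_j^{\cK'})^{k_j}
=(-1)^{|S|-1}\int_{\Mbar_{0,N'}}(\psi_*^{\cK'})^{k_S-|S|+1}\prod_{j\notin S}(\psi_j^{\cK'})^{k_j}.
\]
Indeed, only $b=|S|-2$ contributes, and $\int\psi_\bullet^{|S|-2}=1$; the right side is read as $0$ if $k_S-|S|+1<0$. By induction, this difference is the sum of the terms in which $S$ is a block of $\cP$, and the integral for $\cK^\circ$ is the sum of the other terms.
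\end{proof}

\begin{proof}[Proof of \eqref{eq:reduction}]
Let $\cK$ be the complex of monochromatic subsets of $[n]$. Differentiating the contraction of the universal curve along the $i$th section gives a map $\rho^*\mathbb{L}_i\to\mathbb{L}_i$. It is an isomorphism away from the divisors $D_T$ with $i\in T\in\cK$. Near a general point of such a divisor, the contraction has the form $z=tw$, where $w$ is a coordinate on the tail and $t$ is a local equation of $D_T$. So the map vanishes to order one along $D_T$, and $\rho^*\psi_i=\psi_i^{\cK}$. As $\rho$ is birational, Lemma \ref{lem:wallcrossing} gives \eqref{eq:reduction}.
\end{proof}

\subsection{Background on decorations}\label{sec:decorations}

Fix exponents $\mathbf{k}$ with sum $n-3$. A number $i\in[n]$ is \textbf{boxed} if $k_i>0$. From now on we assume that \emph{in each color the boxed numbers come first, and their exponents weakly increase}. Let $X$ consist of the smallest number in each of the first three colors; these three numbers are \textbf{crossed out}.

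\begin{defn}
A \textbf{hue assignment} is a function $f:[n]\smallsetminus X\to[n]$ with $|f^{-1}(i)|=k_i$ for all $i$. We call $f(u)$ the \textbf{hue} of $u$. Note that hues are always boxed.
\end{defn}

\begin{defn}\label{def:order}
Given $f$ and a color $C$, let $U=f^{-1}(C)$, and let $I$ be the set of boxed numbers in $U\cap C$. The \textbf{reading order} $\prec$ on $U$ is defined as follows. Begin with the least element of $I$. After reading $u\in I$, read $f(u)$ if it is an unread element of $I$, and otherwise read the least unread element of $I$. Once no element of $I$ is left, read $U\smallsetminus I$ in increasing order.
\end{defn}

\begin{defn}\label{def:bad}
A number $r\notin X$, with hue $t=f(r)$, is \textbf{bad} for $f$ if $t$ has the same color as $r$ and either
\begin{itemize}
\item $r$ is unboxed, or
\item $r$ is boxed, $t<r$, and in reading order (i) $r$ is the first number of hue $t$, and (ii) every number of hue $r$ precedes every number of hue $t$ other than $r$.
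\end{itemize}
In both cases $f(r)<r$. A \textbf{fixed point decoration} is a hue assignment with no bad number.
\end{defn}

\begin{remark}
These are exactly the fixed point decorations of \cite[Definition 4.40]{BGL}. Having no bad unboxed number is the \emph{mismatched} condition there. For mismatched $f$, the reading order on $I$ is the \emph{number chain} order, the reading order on $U$ is the \emph{permission order}, and a boxed $r$ is bad when $\{t\}$ \emph{has permission to merge} with $\{r\}$. The wording of \cite[Definition 4.19]{BGL} differs in one respect: it exempts from (ii) the number $q$ just before $r$ in its chain, if there is one. This $q$ has hue $r$ and precedes $r$, so by (i) it precedes all numbers of hue $t$. The exemption therefore changes nothing.
\end{remark}

\begin{example}\label{ex:running}
Consider $\psi_1\psi_2^2\psi_3^2$ on $\Mbar_{0,[3,1,1,1,1,1]}$, so that $X=\{1,4,5\}$. Here the reading order is always $2,3,6,7,8$. If these numbers have hues $3,2,3,1,2$, then $3$ is bad. If they have hues $3,2,2,1,3$, then (ii) fails for $r=3$ because $6\prec8$, and we have a fixed point decoration.
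\end{example}

\section{Inclusion--exclusion for a multicolored \texorpdfstring{$\psi$}{psi} class intersection}\label{sec:proof}

We first determine when all the numbers along a descending path of $f$ are bad.

\begin{lemma}\label{lem:sorted}
Let $f$ be a hue assignment, and let $b_1<\cdots<b_s$ be boxed numbers of one color with $f(b_{i+1})=b_i$ for $1\le i<s$. Call a number \textbf{free} if its hue lies in $\{b_1,\ldots,b_s\}$ and it is not one of $b_2,\ldots,b_s$. Then $b_2,\ldots,b_s$ are all bad if and only if the hues of the free numbers weakly decrease in reading order.
\end{lemma}

\begin{proof}
There are $k_{b_s}\ge1$ free numbers of hue $b_s$. For $i<s$, the numbers of hue $b_i$ are $b_{i+1}$ and $k_{b_i}-1$ free numbers. So $b_{i+1}$ is bad if and only if
\begin{equation}\label{eq:precede}
\text{$b_{i+1}$ and all numbers of hue $b_{i+1}$ precede every free number of hue $b_i$.}
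\end{equation}

Suppose that \eqref{eq:precede} holds for all $i<s$. Since the exponents weakly increase, the hues that occur on free numbers are $b_j,b_{j+1},\ldots,b_s$ for some $j$. By \eqref{eq:precede} they occur in weakly decreasing order.

Conversely, suppose that the free hues weakly decrease, and let $v$ be a free number of hue $b_i$ with $i<s$. By Definition \ref{def:order}, a hue $f(x)\in I$ is read at the latest immediately after $x$. Hence
\[
x\prec v\ \text{ and }\ f(x)\in I\smallsetminus\{v\}\quad\Longrightarrow\quad f(x)\prec v.
\]
A free number $u$ of hue $b_s$ precedes $v$. Applying the implication along $u\mapsto b_s\mapsto\cdots\mapsto b_2$ shows that $b_2,\ldots,b_s$ all precede $v$. Any other number of hue $b_{i+1}$ is free, and precedes $v$ by hypothesis. This proves \eqref{eq:precede}.
\end{proof}

Next we interpret the terms of \eqref{eq:reduction}, in essentially the same way as \cite[Lemma 4.7]{BGL}.

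\begin{defn}
A \textbf{block assignment} is a pair $(\cP,g)$, where $\cP$ is a partition of $[n]$ into monochromatic blocks and $g:[n]\smallsetminus X\to\cP$ is a function such that, for each block $B$, we have $|g^{-1}(B)|=k_B$ and $g(u)=B$ for all $u\in B\smallsetminus\{\min B\}$.
\end{defn}

The three crossed out numbers are always minima of blocks. To choose $g$ is to distribute the other $|\cP|-3$ minima, sending $k_B-|B|+1$ of them to each $B$. So there are $\mu(\cP)$ block assignments with a given $\cP$.

\begin{prop}\label{prop:bijection}
The pairs $(f,A)$, where $f$ is a hue assignment and $A$ is a subset of its bad numbers, are in bijection with the block assignments $(\cP,g)$. Under this bijection, $|A|=n-|\cP|$.
\end{prop}

\begin{proof}
Given $(f,A)$, join each $r\in A$ to $f(r)$, let $\cP$ be the partition of $[n]$ into connected components, and let $g(u)$ be the block containing $f(u)$. Each $r\in A$ is joined in this way to a smaller number of its own color. So each block is a monochromatic tree directed toward its minimum, and $A$ is the set of non-minimal elements of the blocks. Thus $(\cP,g)$ is a block assignment and $|A|=n-|\cP|$.

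Now fix $(\cP,g)$, and let $A$ be the set of non-minimal elements of its blocks. A preimage of $(\cP,g)$ is the same as a hue assignment $f$ such that $f(u)\in g(u)$ for all $u$ and every element of $A$ is bad. (For such an $f$, the edges lead from each element of a block down to its minimum, so the components are the blocks of $\cP$.) We show that there is exactly one such $f$.

A block with no boxed number has $g^{-1}(B)=\emptyset$, so it is a singleton and imposes no condition. Let $B$ be any other block, with boxed elements $b_1<\cdots<b_s$, so that $b_1=\min B$. Its unboxed elements receive hues in $B$, and are automatically bad. If $b_2,\ldots,b_s$ are bad, then their hues are distinct by (i), and each lies in $B$ and is smaller than the number carrying it. This forces $f(b_{i+1})=b_i$. By Lemma \ref{lem:sorted}, the conditions on $f$ are therefore the following, for each such $B$:
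\begin{itemize}
\item $f(b_{i+1})=b_i$ for $1\le i<s$;
\item the hues of the remaining elements of $g^{-1}(B)$, in reading order, spell the word $w_B$ consisting of $k_{b_s}$ copies of $b_s$, followed by $k_{b_i}-1$ copies of $b_i$ for $i=s-1,\ldots,1$.
\end{itemize}

The reading order depends on $f$, but there is no circularity. For each color, the sets $U$ and $I$ are determined by $g$, and the next number to be read is determined by the hues of those already read. We can therefore assign hues as we read. On reaching a number $u$ with $g(u)=B$, we must give it the hue $b_i$ if $u=b_{i+1}$, and the next unused letter of $w_B$ otherwise. Every step is forced, and the resulting function is a hue assignment satisfying both conditions.
\end{proof}

Write $\bad(f)$ for the number of bad numbers of $f$.

\begin{thm}\label{thm:main}
The integral $\int_{\Mbar_{0,[r_1,\ldots,r_m]}}\psi_1^{k_1}\cdots\psi_n^{k_n}$ is the number of fixed point decorations for $\mathbf{k}$.
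\end{thm}

\begin{proof}
By the binomial theorem and Proposition \ref{prop:bijection},
\begin{equation}\label{eq:q}
\sum_f q^{\bad(f)}=\sum_{(f,A)}(q-1)^{|A|}=\sum_{\cP}(q-1)^{n-|\cP|}\mu(\cP).
\end{equation}
At $q=0$, the left side counts fixed point decorations, and the right side is the integral by \eqref{eq:reduction}.
\end{proof}

\begin{example}
In Example \ref{ex:running}, take $\cP$ with the single nontrivial block $B=\{2,3\}$, and let $g$ send $7$ to $\{1\}$ and $2,3,6,8$ to $B$. Then $w_B=332$. We read $2$ and give it hue $3$; we read $3$, whose hue must be $2$; and then $6,7,8$ receive the hues $3,1,2$. This is the first assignment of that example, with $A=\{3\}$.

The five partitions of the color $\{1,2,3\}$ have $\mu(\cP)=30,6,6,4,1$, so \eqref{eq:q} reads
\[
30+16(q-1)+(q-1)^2=15+14q+q^2.
\]
Hence $\int\psi_1\psi_2^2\psi_3^2=15$.
\end{example}

\section{Applications}\label{sec:applications}

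The nonvanishing criterion and the matching bounds of \cite[Section 6]{BGL} are deduced there from the statement of Theorem \ref{thm:main} and Hall's theorem, so those deductions apply unchanged. We note two consequences of the present proof.

\subsection{Truncations of the wall-crossing formula}
Let $S_j$ be the sum of $\mu(\cP)$ over the monochromatic partitions with $n-j$ blocks.

\begin{cor}
The partial sum $S_0-S_1+\cdots+(-1)^dS_d$ is an upper bound for the integral in Theorem \ref{thm:main} when $d$ is even, and a lower bound when $d$ is odd.
\end{cor}

\begin{proof}
Proposition \ref{prop:bijection} gives $S_j=\sum_f\binom{\bad(f)}{j}$. A fixed point decoration thus contributes $1$ to the partial sum, and any other $f$ contributes $(-1)^d\binom{\bad(f)-1}{d}$.
\end{proof}

\subsection{A single sign-reversing involution}
On pairs $(f,A)$, add or remove from $A$ the smallest bad number of $f$, if there is one. This is an involution because $f$ does not change. Transported to block assignments by Proposition \ref{prop:bijection}, it is a sign-reversing involution on the terms of \eqref{eq:reduction} whose fixed points are the fixed point decorations.

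\section{The alternating count of boundary strata}\label{sec:strata}

For completeness we also prove \cite[Theorem 3.1]{BGL}. We claim no novelty here. The first step is the up-down cancellation of \cite{BGL}, and the second is a classical inclusion--exclusion over sources (compare \cite{CF,Stanley}). A generalization to all non-bipartite graphs appears in \cite{Yang}.

Let $\Gamma$ be a simple graph on $\{P,Q\}\cup[n]$, with $n\ge1$, in which $P$ and $Q$ are adjacent to all other vertices. A \textbf{$\Gamma$-stable tree} has its leaves labeled by the vertices of $\Gamma$, has no vertex of degree two, and has a pair of labels adjacent in $\Gamma$ on each side of each internal edge. Let $i(T)$ be the number of internal edges of $T$. For $W\subseteq[n]$, let $a(W)$ be the number of acyclic orientations of the subgraph induced on $W$.

\begin{thm}
Summing over $\Gamma$-stable trees, we have $\sum_T(-1)^{i(T)}=(-1)^{n-1}a([n])$.
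\end{thm}

\begin{proof}
The labels branching off at the successive internal vertices of the path from $P$ to $Q$ form an ordered partition $(L_1,\ldots,L_\ell)$ of $[n]$. The $\ell-1$ internal edges of this path always satisfy the stability condition. Record each other internal edge by the set of labels it cuts off. The rest of $T$ then amounts to a choice, for each $j$, of a family of non-independent subsets of $L_j$, any two of which are nested or disjoint. If $L_j$ is independent, the family is empty. If not, adding or removing $L_j$ itself cancels all choices. So the sum is $-F([n])$, where $F(W)=\sum(-1)^\ell$ runs over the ordered partitions $(L_1,\ldots,L_\ell)$ of $W$ into independent sets, and $F(\emptyset)=1$.

For $W\ne\emptyset$, with $L$ running over all independent subsets of $W$ including $\emptyset$, we have
\[
\sum_L F(W\smallsetminus L)=0
\qquad\text{and}\qquad
\sum_L(-1)^{|L|}a(W\smallsetminus L)=0.
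\]
The first identity follows by removing the first block. The second holds because $a(W\smallsetminus L)$ counts the acyclic orientations on $W$ in which all elements of $L$ are sources, and the sources of an acyclic orientation form a nonempty independent set. By induction, $F(W)=(-1)^{|W|}a(W)$.
\end{proof}

\end{document}
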